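\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\title{Overgroups of unipotent and exceptional groups.\\ Standard description}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fy}{\mathfrak y}

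\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{problem}{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{abstract}
Let $N\geq 3$. We prove that a Zariski dense subgroup of $\SL_N(\Z)$ containing a unipotent subgroup of Hirsch length $N-1$ has finite index, and that $N-2$ is not enough. The same method gives the \textit{standard description} of all groups lying between an elementary Chevalley group of type $G_2$, $F_4$, $E_6$ or $E_7$, in its minimal representation, and $\GL_N(R)$. Here $R$ is any commutative ring with $6\in R^*$.
\end{abstract}
\maketitle

\section*{Introduction}

This paper concerns the following question about linear groups over rings.

\begin{problem}
Fix a commutative ring $R$, a Chevalley--Demazure group scheme $G$ and a representation $G\to\GL_N$. Let $\E(R)$ be the image of the elementary group. Find all groups $H$ with
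$$\E(R)\leq H\leq \GL_N(R).$$
\end{problem}

The expected answer is called the \textit{standard description}. It assigns to $H$ a \textit{level} $L$ and a perfect group $\E(L)$ generated by unipotents, in such a way that
$$\E(L)\leq H\leq N_{\GL_N(R)}\bigl(\E(L)\bigr).\eqno{(*)}$$
To prove $(*)$ one computes the levels, computes the normalizers, and \textit{extracts} a new unipotent from any element of $H$ outside the normalizer. Extraction is the main obstacle.

\medskip
Over fields the problem belongs to the theory of maximal subgroups, see Aschbacher~\cite{Asch} and Seitz~\cite{Seitz}. Over commutative rings, Vavilov and Petrov~\cite{VPo,VPp} proved $(*)$ for orthogonal and symplectic groups in their natural representations, and Luzgarev~\cite{LuzF4} described the overgroups of $F_4$ in $E_6$. Much less is known for Aschbacher's class $\mathcal S$. For exterior powers of $\E_n(R)$, levels and normalizers were studied by Lubkov and Nekrasov~\cite{LN}, and Lubkov~\cite{Lub} states $(*)$ for the exterior square. For $E_6\leq\GL_{27}$ and $E_7\leq\GL_{56}$, Luzgarev~\cite{Luz} constructed series of perfect intermediate subgroups in 2004, and left the complete answer as a conjecture.

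For $R=\Z$, extraction is a case of Nori's problem: which subgroups force a Zariski dense discrete group containing them to be a lattice? In higher rank, lattices in unipotent radicals of parabolic subgroups do so, by work of Raghunathan, Venkataramana, Oh, and Benoist--Miquel; see~\cite{Ven,Oh,BM}. In $\SL_N(\Z)$, so does a unipotent group $\Z^2$ containing a transvection~\cite{Ven}. Chatterji and Venkataramana~\cite{CV} obtained positive answers for many simple subgroups. Danciger, Gu\'eritaud and Kassel~\cite{DGK} showed that the answer for simple subgroups is negative in general.

We show that extraction is possible for \textit{every} unipotent group of dimension at least $N-1$, whatever its shape, and that this bound is exact. We then use the method to prove $(*)$ for all exceptional groups other than $E_8$ in their minimal representations. We do not settle $E_8$, the primes $2$ and $3$, or the $m$-th exterior powers with $3\leq m\leq n-3$. For $E_8$ and for those powers, a maximal unipotent subgroup of $G$ has dimension below the bound.

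Several ingredients come from earlier work. Fixing a column of a matrix by a unipotent is the idea behind the decomposition of unipotents~\cite{SV}. Stabilizers of points of flag varieties are central to~\cite{CV}, and generic elements are used for extraction in~\cite{LS}. Lie algebras serve as levels in~\cite{Gv}, and perfectness is used to transfer sandwich theorems in~\cite{NS}. The new step is Lemma~\ref{lem:descent}. It shows that Zariski density survives the passage to the stabilizer of a vector, so that the unipotents we produce never degenerate.

\medskip
Section~\ref{sec:main} states the results and Section~\ref{sec:not} fixes the notation. The proofs are in Section~\ref{sec:proofs}. Dense groups are treated first, in \S\ref{ss:descent}--\S\ref{ss:dense}. Levels are computed in \S\ref{ss:levels}, extraction for exceptional groups occupies \S\ref{ss:fields}--\S\ref{ss:generic}, and the standard description is completed in \S\ref{ss:reduction}--\S\ref{ss:ideals}.

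\section{Main results}\label{sec:main}

For an ideal $I$ of a ring $D$, let $\GL_N(D,I)$ be the principal congruence subgroup. Let $\E_N(D,I)$ be the normal closure in $\E_N(D)$ of the elementary transvections $t_{i,j}(\xi)$, $\xi\in I$.

\begin{theorem}[Dense overgroups]\label{thm:dense}
Let $D$ be a domain of characteristic $0$ with fraction field $K$, and let $N\geq3$. Let $U\leq\SL_N$ be a unipotent $K$-subgroup with $\dim U\geq N-1$. If a Zariski dense subgroup $\Gamma\leq\SL_N(K)$ contains $U(K)\cap\GL_N(D,I)$ for some ideal $I\neq0$, then $\Gamma$ contains $\E_N(D,J)$ for some ideal $J\neq0$.
\end{theorem}

A subgroup of $\SL_N(\Z)$ is \textit{thin} if it is Zariski dense and has infinite index.

\begin{corollary}\label{cor:thin}
For $N\geq3$, the largest Hirsch length of a unipotent subgroup of a thin subgroup of $\SL_N(\Z)$ is exactly $N-2$.
\end{corollary}

Unipotent radicals of proper parabolic subgroups have dimension at least $N-1$. So, for subgroups of $\SL_N(\Z)$, the corollary contains the criterion for these radicals quoted above.

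Now let $G$ be the simply connected group of type $\Phi$ in its minimal representation $V$, of dimension $N$. In the table, $r$ is the rank of a long root vector on $V$, and $C$ is the connected isometry group of the invariant bilinear form, when there is one.
$$\begin{array}{c|cccc}
\Phi&G_2&F_4&E_6&E_7\\ \hline
N&7&26&27&56\\
r&2&6&6&12\\
C&\SO_7&\SO_{26}&\text{none}&\Sp_{56}
\end{array}$$
Let $6\in R^*$. The split maximal torus $T\leq G$ decomposes $\fa=\mathfrak{gl}_N(R)$ into weight spaces $\fa_\nu$. For $\nu\neq0$ and $z\in\fa_\nu$ we have $z^3=0$, and we put $\exp z=e+z+z^2/2$. A \textit{level} is a Lie $R$-subalgebra $L\subseteq\fa$ which contains the Lie algebra $\fg$ of $G$ and is generated by the spaces $L_\nu=L\cap\fa_\nu$, $\nu\neq0$. Put
$$\E(L)=\langle\exp z\mid z\in L_\nu,\ \nu\neq0\rangle,\qquad \Stab(L)=\{g\in\GL_N(R)\mid gLg^{-1}=L\}.$$

\begin{theorem}[Standard description]\label{thm:standard}
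Let $\Phi=G_2,F_4,E_6$ or $E_7$, and let $R$ be a commutative ring with $6\in R^*$. For every group $H$ with $\E(R)\leq H\leq\GL_N(R)$ there is a unique level $L$ satisfying $(*)$. Moreover, for every level $L$ the group $\E(L)$ is perfect and
$$N_{\GL_N(R)}\bigl(\E(L)\bigr)=\Stab(L).$$
\end{theorem}

Over a field the only levels are $\fg$, the Lie algebra $\fc$ of $C$, and $\mathfrak{sl}_N$. Over a ring, in three of the four cases, we list the levels in terms of ideals. Let $\fs\subseteq\fa$ be the module of self-adjoint matrices.

\begin{theorem}[Levels and ideals]\label{thm:ideals}
Let $6\in R^*$. For $E_6$ the levels correspond bijectively to the ideals $A$ of $R$, by $L_\nu=\fg_\nu+A\fa_\nu$. For $G_2$ and $E_7$ they correspond bijectively to the pairs of ideals $(A,B)$ with $A^2\subseteq B$, by $L_\nu=\fg_\nu+B\fc_\nu+A\fs_\nu$.
\end{theorem}

\section{Principal notation}\label{sec:not}

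We write $[x,y]=xyx^{-1}y^{-1}$ and ${}^xy=xyx^{-1}$ in a group, and $F^H$ for the subgroup generated by the $H$-conjugates of $F$. The identity matrix is $e$. For a vector $v$ and a covector $f$, the operator $v\otimes f$ sends $w$ to $f(w)v$. Lie algebras of algebraic groups are denoted by the corresponding Gothic letters. ``Dense'' always means Zariski dense.

From \S\ref{ss:levels} on, $G$ is one of the four exceptional groups and all rings are algebras over $\Lambda=\Z[1/6]$. An \textit{overgroup} is a subgroup of $\GL_N(R)$ containing $\E(R)$; it contains $T(\Lambda)$. We write $e_\alpha,h_\alpha$ for the Chevalley basis, $x_\alpha(\xi)=\exp(\xi e_\alpha)$ for the root elements, $\theta$ for the highest root, and $U$ for the group generated by the positive root subgroups. We use the following standard facts.
\begin{itemize}
\item Over a field, $V$ and $\fg$ are absolutely irreducible, and $V$ is a nontrivial module of least dimension; see~\cite{Lueb}.
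\item The long roots form an irreducible simply laced system of full rank. For a long root $\alpha$, the pairings with $\alpha^\vee$ of the weights of $V$ lie in $\{0,\pm1\}$. Hence those of the weights of $\fa$ lie in $\{0,\pm1,\pm2\}$, and $e_\alpha^2=0$.
\end{itemize}
The differences of $0,\pm1,\pm2$ are units in $\Lambda$. This has two consequences.
\begin{enumerate}
\item[(P1)] For $\nu\neq0$, the projection $\fa\to\fa_\nu$ is a polynomial over $\Lambda$, without constant term, in the operators $\ad h_\alpha$ with $\alpha$ long.
\item[(P2)] If $y^3=0$, then $\Ad(\exp\xi y)=\sum_{j\leq4}\xi^j(\ad y)^j/j!$, and $\ad y$ is a $\Lambda$-linear combination of the values at $\xi=0,\pm1,\pm2$. So an $R$-submodule of $\fa$ is stable under all $\exp\xi y$ if and only if it is stable under $\ad y$.
\end{enumerate}

For a cocharacter $\lambda$ of $T$, put $U_\lambda(R)=e+\bigoplus_{\lambda(\nu)>0}\fa_\nu$. Call $\lambda$ \textit{regular} if it vanishes on no nonzero weight of $\fa$. Fix a regular dominant $\lambda_0$ whose direction is close to that of $\theta^\vee$. Order a weight basis $v_1,\dots,v_N$ of $V$, with weights $\mu_1,\dots,\mu_N$, by decreasing values of $\lambda_0$. Put $F_a=\langle v_1,\dots,v_a\rangle$. Then $U$ is upper unitriangular and $F_r=\im e_\theta$.

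\section{Proofs \& Computations}\label{sec:proofs}

\subsection{Descent along a flag}\label{ss:descent}

Let $D$ be an infinite domain with fraction field $K$, and let $V=K^N$. Let $X$ be either $\SL_N$ or the connected isometry group of a nondegenerate symmetric or alternating form; in the latter case $\operatorname{char}K\neq2$. Let $U\leq X$ be a connected unipotent $K$-subgroup, upper unitriangular in a basis $v_1,\dots,v_N$. Put $F_a=\langle v_1,\dots,v_a\rangle$. If there is a form, we use only those $a$ for which $F_a$ is totally isotropic.

Let $W_a=V/F_a$ for $X=\SL_N$, and $W_a=F_a^\perp/F_a$ otherwise. Let $X_a$ be the group of the same kind as $X$ on $W_a$. The group
$$P_a=\{p\in X\mid (p-e)F_i\subseteq F_{i-1}\text{ for }i\leq a\}$$
contains $U$, and there is a surjection $\pi_a\colon P_a\to X_a$ with unipotent kernel. Let $\fn_a$ be the Lie algebra of this kernel. Let $\Omega_a\subseteq W_a$ be the $X_a$-orbit of $v_{a+1}$.

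Let $\Gamma\leq X(K)$ contain $U(K)\cap\GL_N(D,I)$ for some ideal $I\neq0$. We say that $\Gamma$ is \textit{dense at step $a$} if $\pi_a(\Gamma\cap P_a)$ is dense in $X_a$. Call $x\in\fu$ \textit{integrable} if $\operatorname{char}K=0$, or if $x^2=0$ and $e+tx\in U$ for all $t$. If such an $x$ is defined over $K$, then $\exp\xi x\in\Gamma$ for all $\xi$ in a nonzero ideal of $D$.

\begin{lemma}\label{lem:descent}
Suppose that $\Gamma$ is dense at step $a$, that $\fu\cap\fn_a=0$, and that $X_{a+1}$ is almost simple. Suppose that the generic point of $\Omega_a$ is killed by a nonzero integrable element of $\fu$ defined over $K(\Omega_a)$. Then $\Gamma$ is dense at step $a+1$.
\end{lemma}

\begin{proof}
Clearing denominators gives a nonzero morphism $w\mapsto x(w)$ from $\Omega_a$ to the integrable elements of $\fu$, with $x(w)w=0$. Let $S\leq X_a$ be the stabilizer of $v_{a+1}$, and let $\rho\colon S\to X_{a+1}$ be the natural surjection. Define a morphism $X_a\times\mathbb A^1\to X_{a+1}$ by
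$$\phi(g,t)=\rho\Bigl(g^{-1}\,\pi_a\bigl(\exp t\,x(gv_{a+1})\bigr)\,g\Bigr).$$
Let $Y$ be the closure of $\pi_{a+1}(\Gamma\cap P_{a+1})$. For $h\in\Gamma\cap P_a$ and $w=\pi_a(h)v_{a+1}$, the element $h^{-1}\exp(\xi x(w))h$ lies in $\Gamma\cap P_{a+1}$ for infinitely many $\xi$. By density, $Y$ contains the whole image of $\phi$. For $s\in S$ we have
$$\phi(gs,t)=\rho(s)^{-1}\phi(g,t)\rho(s).$$
So this image generates a connected normal subgroup of $X_{a+1}$, and it remains to show that $\phi$ is not constant.

The orbit $\Omega_a$ spans $W_a$, and $\fu W_a\neq W_a$. Hence we can choose $w\in\Omega_a$ with $w\notin\fu W_a$ and $x=x(w)\neq0$. Since $\fu\cap\fn_a=0$, the operator $x$ is nonzero on $W_a$. Suppose that $\phi$ is constant. If $X=\SL_N$, then $xW_a\subseteq\langle w\rangle\cap\fu W_a=0$, a contradiction. If there is a form, we get $x(w^\perp)=0$ in the same way. Then $xW_a=(\ker x)^\perp\subseteq\langle w\rangle$, and again $xW_a=0$.
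\end{proof}

\subsection{Dense overgroups of a unipotent group}\label{ss:dense}

We work in the setting of Theorem~\ref{thm:dense}, with $X=\SL_N$. A \textit{curve} is an element $c\in\SL_N(K[t])$ with $c(0)=e$. Call it \textit{available} if $c(\xi)\in\Gamma$ for all $\xi$ in some nonzero ideal of $D$. Available curves form a group. It contains all curves in $U$, and it is stable under conjugation by $\Gamma$ and under substitutions $t\mapsto p(t)\in tK[t]$. Call a nilpotent matrix $z$ available if $\exp tz$ is.

\begin{lemma}\label{lem:available}
If a Lie $K$-algebra $\fm$ of nilpotent matrices is generated by available elements, then all its elements are available.
\end{lemma}

\begin{proof}
Let $\fm^j$ be the lower central series. We show by descending induction on $j$ that every curve in $\exp\fm^j$ is available. The space $\fm^j/\fm^{j+1}$ is spanned by brackets $y=[z_1,\dots,z_j]$ of available generators. Choose $s\neq0$ with $\exp sz_i\in\Gamma$ for all $i$. The group commutator of $\exp tz_1,\exp sz_2,\dots,\exp sz_j$ is an available curve, congruent to $\exp(ts^{j-1}y)$ modulo $\exp\fm^{j+1}$. Every curve in $\exp\fm^j$ is a product of substitutions into such curves and of a curve in $\exp\fm^{j+1}$.
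\end{proof}

\begin{lemma}\label{lem:first}
The group $\Gamma$ is dense at step $1$.
\end{lemma}

\begin{proof}
If a nonzero element of $\fu$ kills the generic vector, apply Lemma~\ref{lem:descent}. Otherwise $\dim\fu=N-1$, and for all $w$ in a nonempty open set $\Omega'\subseteq V$ the map $x\mapsto xw$ is a bijection $\fu\to F_{N-1}$. Orbits of unipotent groups are closed. So for $w\in\Omega'$ the orbit map is an isomorphism $U\to w+F_{N-1}$. Let $f$ be the last coordinate; it has kernel $F_{N-1}$ and does not vanish on $\Omega'$.

Consider the triples $(h_1,h_2,y)$ in which $h_i\in\SL_N$, $h_iv_1\in\Omega'$, the covectors $fh_1,fh_2$ are independent, and $y\in\ker fh_1\cap\ker fh_2$. They form a vector bundle over an open subset of $\SL_N\times\SL_N$. Each triple determines curves $c_i$ in $h_i^{-1}Uh_i$ by
$$c_i(t)v_1=v_1+ty.$$
The derivative $x_i=c_i'(0)$ is the unique element of $h_i^{-1}\fu h_i$ with $x_iv_1=y$.

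Let $M$ be the closure of $\Gamma\cap P_1$. If $h_i\in\Gamma$ and $y\in K^N$, then $c_1^{-1}c_2$ is an available curve in $P_1$, so $x_2-x_1\in\operatorname{Lie}M$. Such triples are dense, so this holds for all triples. For $s\in P_1$, the triple $(h_1s,h_2s,s^{-1}y)$ gives $s^{-1}(x_2-x_1)s$. Hence the images of the $x_2-x_1$ span an ideal of $\mathfrak{sl}(W_1)$.

To see that this ideal is nonzero, fix $h_1$ and $0\neq y\in\ker fh_1$. As $N\geq3$, some covector $\psi\neq0$ kills $v_1$ and $y$. Put $s=e+v_1\otimes\psi$ and $h_2=h_1s$. Then $(h_1,h_2,y)$ is one of our triples, and $x_2=s^{-1}x_1s$. On $W_1$ the difference $x_2-x_1$ induces $y\otimes\psi\neq0$. Thus $\pi_1(M)=\SL(W_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:dense}$]
Let $a\geq1$ be minimal with $\fu\cap\fn_a\neq0$. Then $\fu$ acts faithfully on $W_{a-1}$. Since $\dim\fu\geq2$, this forces $\dim W_a\geq2$. For $1\leq b<a$ and any $w\in W_b$ we have
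$$\dim\fu w\leq N-b-1<\dim\fu.$$
So, by Lemmas~\ref{lem:first} and~\ref{lem:descent}, $\Gamma$ is dense at step $a$.

Take $0\neq z\in\fu\cap\fn_a$, and let $Z\subseteq\fn_a$ be the span of its conjugates under $\Gamma\cap P_a$. All elements of $Z$ are available by Lemma~\ref{lem:available}. The closure of $\Gamma\cap P_a$ normalizes $Z$ and has a Levi $K$-subgroup $S\cong\SL(W_a)$. This subgroup acts trivially on $F_a$. Write $V=F_a\oplus W$ as an $S$-module, so that
$$Z\subseteq\operatorname{End}(F_a)\oplus(F_a\otimes W^*).$$
Since $z\notin\fn_{a-1}$, its second component is nonzero. The first summand is a trivial $S$-module, while $W^*$ is nontrivial and absolutely irreducible. Hence $Z\supseteq v\otimes W^*$ for some $0\neq v\in F_a$.

For $w\neq0$, let $w^\circ\subseteq V^*$ be its annihilator, and put
$$\Pi_w=\{f\in w^\circ\mid w\otimes f\text{ is available}\}.$$
This is a subspace, and $\dim\Pi_v\geq2$. We claim that $\Pi_w\neq0$ implies $\Pi_w=w^\circ$. Take $0\neq f\in\Pi_w$, an element $\gamma\in\Gamma$ with $f(\gamma v)\neq0$, and $f'\in\gamma\Pi_v\cap w^\circ$. The available matrices $w\otimes f$ and $\gamma v\otimes f'$ generate a Lie algebra of nilpotent matrices, and their bracket is $f(\gamma v)\,w\otimes f'$. So $\gamma\Pi_v\cap w^\circ\subseteq\Pi_w$ for a dense set of $\gamma$. If $\Pi_w\neq w^\circ$, this inclusion fails on a nonempty open subset of $\SL_N$, because $\dim\Pi_v\geq2$. The claim follows.

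Suppose that $\Pi_w=w^\circ$, $\Pi_{w'}=(w')^\circ$ and $w+w'\neq0$. Some $f\neq0$ kills both $w$ and $w'$, and it lies in $\Pi_{w+w'}$. So the vectors with $\Pi_w=w^\circ$, together with $0$, form a nonzero $\Gamma$-stable subspace, which must be $V$. Thus $\Gamma$ contains all $t_{i,j}(\xi)$ with $\xi$ in some ideal $I'\neq0$. The group generated by these transvections contains $\E_N(D,I'^2)$, by Tits~\cite{Tits}.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:thin}$]
Let $\Delta\leq\SL_N(\Z)$ be unipotent, with closure $U$. Its Hirsch length is $\dim U$, and it has finite index in $U(\Z)$, see~\cite[Ch.~II]{Rag}. Hence it contains a congruence subgroup of $U(\Z)$. For $J\neq0$ the group $\E_N(\Z,J)$ has finite index in $\SL_N(\Z)$, see~\cite{BMS}. So Theorem~\ref{thm:dense} gives the upper bound.

For the lower bound, write vectors as $(p,y,q)\in\mathbb R\times\mathbb R^{N-2}\times\mathbb R$. For $b\in\Z^{N-2}$ put
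$$u(b)(p,y,q)=\bigl(p+2\,b\cdot y+|b|^2q,\ y+qb,\ q\bigr),\qquad g(p,y,q)=(p,y,q+16p).$$
The $u(b)$ form a unipotent group $\Z^{N-2}$. Let $\Gamma$ be generated by this group and $g$.

Let $\Theta$ be the cone defined by $q\neq0$ and $|p|,|y|\leq|q|/6$. Take $(p,y,1)\in\Theta$ and $b\neq0$. Its image $(p',y',1)$ under $u(b)$ satisfies $p'\geq|b|^2/2$ and $|y'|\leq 7p'/3$. After applying $g^k$ with $k\neq0$, the last coordinate has absolute value at least $16p'-1\geq14p'\geq7$. So $g^ku(b)$ preserves $\Theta$ and multiplies $|q|$ by at least $7$. It follows that $\Gamma\cong\Z^{N-2}*\Z$. This group has no non-abelian nilpotent subgroup, so it has infinite index in $\SL_N(\Z)$.

The $u(b)$ are dense in the unipotent radical of a parabolic subgroup of $\SO(|y|^2-pq)$. The matrix $g-e$ lies in the irreducible module of traceless self-adjoint operators, and it spans the line stabilized by the opposite parabolic subgroup. So the Lie algebra of the closure of $\Gamma$ contains this module, which generates $\mathfrak{sl}_N$. Thus $\Gamma$ is thin.
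\end{proof}

\subsection{Level computation}\label{ss:levels}

We turn to the exceptional groups. Call weights $\nu,\mu$ of $\fa$ \textit{separated} if $\nu(t)-\mu(t)\in\Lambda^*$ for some $t\in T(\Lambda)$. Call $\nu$ \textit{even} if $\langle\nu,\alpha^\vee\rangle$ is even for all long $\alpha$.

\begin{lemma}\label{lem:sep}
Two distinct weights of $\fa$ are separated unless they are opposite and even.
\end{lemma}

\begin{proof}
If $\langle\nu-\mu,\alpha^\vee\rangle$ is odd for some long $\alpha$, take $t=\alpha^\vee(-1)$. If it is $\pm2$, take $t=\alpha^\vee(2)$. Otherwise all these pairings are $0$ or $\pm4$, and for some long $\beta$ we have $\langle\nu,\beta^\vee\rangle=2$ and $\langle\mu,\beta^\vee\rangle=-2$. Let $\beta=\gamma+\delta$ with $\gamma,\delta$ long. On one of $\gamma^\vee,\delta^\vee$ the weights $\nu,\mu$ take the values $2,-2$, and then both vanish on the other. Such coroots span the cocharacter space, so $\nu+\mu=0$. Since $2\nu=\nu-\mu$, the weight $\nu$ is even.
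\end{proof}

In particular, for every $\nu\neq0$ there is $t\in T(\Lambda)$ with $\nu(t)-1\in\Lambda^*$. The identity $[t,\exp z]=\exp((\nu(t)-1)z)$ shows that every $\E(L)$ is perfect.

\begin{lemma}\label{lem:peel}
Let $H$ be an overgroup and $z\in\fa_\nu$, $\nu\neq0$. Let $Q'\trianglelefteq Q$ be subgroups of $\GL_N(R)$ normalized by $T(\Lambda)$ and $\exp\Lambda z$. Suppose that $Q/Q'$ is a $\Lambda$-module on which $\exp\Lambda z$ acts trivially and $T(\Lambda)$ acts by a weight $\mu$ separated from $\nu$. If $H$ meets $\exp(z)Q$, then it meets $\exp(cz)Q'$ for some $c\in\Lambda^*$.
\end{lemma}

\begin{proof}
Let $h\in H\cap\exp(z)Q$ and let $t$ separate $\nu$ from $\mu$. Write $\mu(t)=b/a$ with $a,b\in\Z\cap\Lambda^*$. Then $({}^th)^ah^{-b}\in\exp\bigl((a\nu(t)-b)z\bigr)Q'$.
\end{proof}

For regular $\lambda$, list the weights with $\lambda(\nu)>0$ as $\nu_1,\nu_2,\dots$, in order of nondecreasing $\lambda$. Every element of $U_\lambda(R)$ is uniquely a product $\exp(z_1)\exp(z_2)\cdots$ with $z_i\in\fa_{\nu_i}$. We call the terms its \textit{factors}.

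\begin{proposition}\label{prop:level}
Let $H$ be an overgroup. For $\nu\neq0$ put $L_\nu=\{z\in\fa_\nu\mid\exp z\in H\}$.
\begin{enumerate}
\item The factors of any element of $H\cap U_\lambda(R)$ lie in $H$.
\item The $L_\nu$ are the nonzero weight spaces of a level $L=L(H)$.
\item If $L'$ is any Lie $R$-subalgebra containing $\fg$, then $L(\Stab(L'))_\nu=L'_\nu$ for all $\nu\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\exp z$ be the first nontrivial factor. Apply Lemma~\ref{lem:peel} successively to the groups $e+\bigoplus_{j\geq i}\fa_{\nu_j}$. We get $\exp cz\in H$ with $c\in\Lambda^*$. The additive group $\{c\in\Lambda\mid\exp cz\in H\}$ is stable under all $\nu(t)$, hence under division by $2$ and $3$. So $\exp z\in H$. Remove this factor and repeat.

(2) By (1) and the identity $\exp z\exp z'=\exp(z+z')\exp(\frac12[z,z'])$, each $L_\nu$ is an additive group. If $\nu,\mu$ are not negatively proportional, some regular $\lambda$ is positive on both. For $z\in L_\nu$ and $w\in L_\mu$, the first factor of $[\exp z,\exp w]$ is $\exp[z,w]$. Hence $[L_\nu,L_\mu]\subseteq L_{\nu+\mu}$.

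Given $\nu\neq0$, choose a long root $\beta\notin\Q\nu$ with $\langle\nu,\beta^\vee\rangle\neq0$. For $z\in L_\nu$ and $\xi\in R$,
$$\xi\langle\nu,\beta^\vee\rangle z=[\xi e_\beta,[e_{-\beta},z]]-[e_{-\beta},[\xi e_\beta,z]].$$
So $L_\nu$ is an $R$-module, and
\begin{equation}\label{eq:split}
L_\nu=[e_\beta,L_{\nu-\beta}]+[e_{-\beta},L_{\nu+\beta}].
\end{equation}
Put $L_0=\sum_\nu[L_\nu,L_{-\nu}]$ and $L=L_0\oplus\bigoplus_{\nu\neq0}L_\nu$. It remains to check that $L$ is closed under brackets. If $\mu\neq-\nu$ is a negative multiple of $\nu$, then \eqref{eq:split} and the Jacobi identity reduce $[L_\nu,L_\mu]$ to brackets of independent weights. The inclusion $[[L_\nu,L_{-\nu}],L_\mu]\subseteq L_\mu$ follows from the Jacobi identity if $\mu\notin\Q\nu$. If $0\neq\mu\in\Q\nu$, it follows from that case and \eqref{eq:split} for $L_\mu$. Finally, the Jacobi identity gives $[L_0,L_0]\subseteq L_0$.

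(3) By (P2), $\exp L'_\nu\subseteq\Stab(L')$. Conversely, let $\exp z$ stabilize $L'$, with $z\in\fa_\nu$. The $\nu$-component of $\Ad(\exp z)h_\beta$ is $-\langle\nu,\beta^\vee\rangle z$, and it lies in $L'$ by (P1).
\end{proof}

\subsection{Calculations over a field}\label{ss:fields}

Let $k$ be a field. From now on $X$ and $Y$ denote one of the groups $G$, $C$, $\SL_N$.

\begin{lemma}\label{lem:three}
\begin{enumerate}
\item A connected closed subgroup of $\GL_N(\bar k)$ containing $G$ is one of the groups $X$, or its product with the scalars.
\item The levels over $k$ are $\fg$, $\fc$ and $\mathfrak{sl}_N$.
\item A matrix stabilizes $\fx$ if and only if it normalizes $X$. If $y^2=0$ and $e+y$ stabilizes $\fx$, then $y\in\fx$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is a special case of~\cite{Seitz}, and here is a direct argument. The subgroup is irreducible, hence reductive. Its derived group is simple, because $V$ has least dimension and so is not a tensor product. An exceptional group larger than $G$ has no nontrivial module of dimension $N$. If the derived group is classical, its natural module is a nontrivial $G$-module and so has dimension at least $N$. It is also its smallest nontrivial module. So the derived group is $\SL(V)$, or the connected isometry group of a $G$-invariant form.

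For (2), the groups $\exp(\bar kL_\nu)$ generate one of the groups $X$. Then $L\otimes\bar k$ is a noncentral ideal of $\fx$, so it equals $\fx$. For (3), the identity component of the reduced stabilizer of $\fx$ is the product of $X$ and the scalars, by (1). This gives the first assertion. We have $\Ad(e+y)-\Ad(e-y)=2\ad y$. So by (P2) the whole line $e+\bar ky$ stabilizes $\fx$, and it must lie in $X$.
\end{proof}

Call $x\in\fg$ \textit{small} if $x\neq0$, $x^2=0$ and $\operatorname{rk}x\leq r$. The next lemma replaces the dimension count of \S\ref{ss:dense}. Its proof is the elimination used in the local structure theorem~\cite{BLV}.

\begin{lemma}\label{lem:fix}
For every $v\in k^N$ there is a small $x\in\fu$, defined over $k$, with $xv=0$ and $e+tx\in U$ for all $t$.
\end{lemma}

\begin{proof}
First let $v$ be the generic vector, over $k(V)$. Let $w$ be a lowest weight vector, and let $\fn\subseteq\fu$ be the nilradical of the parabolic subalgebra opposite to the stabilizer of $\langle w\rangle$. The map $z\mapsto zw$ is injective on $\fn$. Write $V=\langle w\rangle\oplus\fn w\oplus W'$ as a module over the Levi subgroup. A vector with nonzero $w$-coordinate can be moved into $\langle w\rangle\oplus W'$ by a unique element of the unipotent radical: remove its components in $\fn w$ one degree at a time. A generic vector goes to a generic vector of $\langle w\rangle\oplus W'$.

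Now repeat with the derived group of the Levi subgroup and the nontrivial summand of $W'$. The steps are listed below. The middle term of each decomposition is $\fn w$.
$$\begin{array}{c|l|c}
\text{group}&\text{module}&\text{Levi}\\ \hline
E_7&56=1+27+(27+1)&E_6\\
E_6&27=1+16+10&D_5\\
D_5&10=1+8+1&D_4\\ \hline
F_4&26=1+15+(1+8+1)&B_3\\
B_3&8=1+6+1&A_2\\ \hline
G_2&7=1+5+1&A_1
\end{array}$$
In each case $W'$ is spanned by the remaining weight vectors. For $F_4$, in the zero weight space, one takes the line fixed by $B_3$. Each chain ends with a vector $uv$, $u\in U(k(V))$, fixed by the last Levi subgroup. That subgroup has a positive long root $\alpha$, and $x=u^{-1}e_\alpha u$ has the required properties.

For arbitrary $v\in k^N$, choose a valuation ring of $k(V)$ containing $k[V]$, with residue field $k$ and centre $v$. Scale the generic solution so that it is integral with nonzero reduction. The remaining conditions on $x$ are closed, so the reduction is a solution.
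\end{proof}

\begin{lemma}\label{lem:small}
Every small element of $\fg$ defined over $k$ is $\E(k)$-conjugate to a multiple of $e_\theta$.
\end{lemma}

\begin{proof}
Grade $\fg$ and $V=V_{-1}\oplus V_0\oplus V_1$ by $\theta^\vee$. By (P2), the conjugates of a small element $y$ span $\fg$. So, after conjugation and scaling, its component of degree $-2$ is $e_{-\theta}$. Conjugating by $\exp\fg_1$ and $\exp\fg_2$, we reach
$$y=e_{-\theta}+y_0+y_1+y_2,\qquad y_i\in\fg_i,\quad[y_0,e_{\pm\theta}]=0.$$
The component of degree $-2$ of $y^2=0$ gives $y_0e_{-\theta}=e_{-\theta}y_0=0$. So $y_0$ vanishes on $V_{\pm1}$, and $yV_1=V_{-1}$. Since $\dim V_{-1}=r$, we get $\im y=V_{-1}$. Hence $y_0=y_1=y_2=0$. Finally, $e_{-\theta}$ is conjugate to $\pm e_\theta$.
\end{proof}

\begin{proposition}\label{prop:finite}
If $k$ is finite, every overgroup $H\leq\GL_N(k)$ stabilizes its level $\fx$.
\end{proposition}

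\begin{proof}
We may assume $X\neq\SL_N$. Put $S=H\cap\Stab(\fx)$, so that $\E(\fx)\leq S$.

\textit{Step 1. If $h\in H$ stabilizes $\im e_\theta$ and $\ker e_\theta$, then $h\in S$.} Write $h=h_0u$, where $h_0$ commutes with $\theta^\vee$ and $u\in U_{\theta^\vee}(k)$. Let $\tau=\theta^\vee(2)$. It centralizes no nontrivial element of $U_{\theta^\vee}(k)$, so the map $u'\mapsto[u'^{-1},\tau]$ is injective on that group. The map preserves the finite group $H\cap U_{\theta^\vee}(k)$, which contains $[u^{-1},\tau]=[h^{-1},\tau]$. Hence $u,h_0\in H$. By Proposition~\ref{prop:level}, $H\cap U_{\pm\theta^\vee}(k)=\exp\fx^\pm$, where $\fx^\pm$ are the parts of positive and negative degree. So $u\in S$, and $h_0$ stabilizes $\fx^\pm$. These generate an ideal of the simple algebra $\fx$, so $h_0\in S$.

\textit{Step 2. If $h\in H$, $x\in\fg$ is small and $y={}^hx\in\fx$, then $h\in S$.} By Lemma~\ref{lem:small} we may assume $x=e_\theta$. If $X=G$, the same lemma lets us assume that $y$ is a multiple of $e_\theta$. If $X=C$, then $\im y$ is totally isotropic of dimension $r<N/2$, and $\ker y=(\im y)^\perp$. The group $\E(\fc)$ is generated by the unipotent radicals of two opposite parabolic subgroups of $C$, so it is transitive on such subspaces. In both cases Step 1 applies, after multiplying $h$ by an element of $\E(\fx)$.

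\textit{Step 3.} We show by descending induction on $a\leq r$ that an element $h\in H$ stabilizing $F_1,\dots,F_a$ lies in $S$. The case $a=0$ is the proposition. If $a=r$, then $e+{}^he_\theta$ lies in $H\cap U_{\lambda_0}(k)\leq S$. So ${}^he_\theta\in\fx$ by Lemma~\ref{lem:three}(3), and Step 2 applies. If $a<r$, take $x$ from Lemma~\ref{lem:fix} with $xhv_{a+1}=0$. Then $h^{-1}(e+x)h\in H$ stabilizes $F_1,\dots,F_{a+1}$, so it lies in $S$. Again $h^{-1}xh\in\fx$, and Step 2 gives $h\in S$.
\end{proof}

\subsection{Extraction at a minimal prime}\label{ss:generic}

Let $R$ be reduced and Noetherian, and let $\fp$ be a minimal prime. Put $D=R/\fp$, with fraction field $K$, and $I_0=\operatorname{Ann}\fp$. Then $I_0\neq0$ and $I_0\cap\fp=0$. So we may identify an ideal $I\subseteq I_0$ with its image in $D$, and $\GL_N(R,I)$ with $\GL_N(D,I)$.

\begin{proposition}\label{prop:generic}
Let $H\leq\GL_N(R)$ be an overgroup with level $L$. There are a group $X$ and a nonzero ideal $I\subseteq I_0$ with the following properties. The image of $H$ in $\GL_N(K)$ normalizes $X$, the image of $L$ lies in $\fx$, and $I\fx_\nu\subseteq L_\nu$ for all $\nu\neq0$.
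\end{proposition}

\begin{proof}
If $D$ is finite, then $R=D\times R'$ and $I_0=D\times0$. Let $\fx$ be the level of the image of $H$ in $\GL_N(D)$. This image normalizes $X$ by Proposition~\ref{prop:finite}. For $t\in T(\Lambda)$ we have $(t,e)\in H$. Its commutators with lifts of the elements $\exp z$, $z\in\fx_\nu$, give $I_0\fx_\nu\subseteq L_\nu$.

Let $D$ be infinite. The closure of the image of $H$ contains $G$. Let $X$ be the derived group of its identity component; it is normalized by $H$. The image of $L$ spans a level $\fy$ over $K$, and $Y\leq X$. It suffices to prove that $Y=X$. Indeed, then $s\fx_\nu\subseteq L_\nu+\fp\fa_\nu$ for some $s\notin\fp$ and all $\nu\neq 0$, and we take $I=sI_0$.

Suppose that $Y\neq X$, so that $X=C$ or $X=\SL_N$. Put
$$\Gamma=H\cap\GL_N(R,I_0)\cap X(K).$$
This group contains $U(K)\cap\GL_N(D,I_0)$ and is normalized by $H$, so it is dense in $X$. We use the notation of \S\ref{ss:descent}. Let $a$ be minimal with $e_\theta\in\fn_a$; then $1\leq a\leq r$. Every nonzero $U$-stable subspace of $\fg$ contains $e_\theta$, so $\fu\cap\fn_b=0$ for $b<a$. Apply Lemma~\ref{lem:fix} over $K(\Omega_b)$ to a lift of the generic point, and then apply Lemma~\ref{lem:descent}. We find that $\Gamma$ is dense at step $a$.

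An element $z\in\fn_a$ induces a map $W_a\to F_a/F_{a-1}$, which we denote by $\row z\in W_a^*$. We have $\row e_\theta\neq0$. For $X=\SL_N$ this just says that $e_\theta\notin\fn_{a-1}$. For $X=C$, if the row vanished, then $e_\theta$ would act on $W_{a-1}$ as a nonzero multiple of $w\mapsto(w,v_a)v_a$. This would give $\theta=2\mu_a$, which is false. Since $W_a$ is irreducible under $X_a$, the rows of the elements ${}^he_\theta$, $h\in\Gamma\cap P_a$, span $W_a^*$.

For such $h$ and $0\neq\xi\in I_0$, the matrix ${}^hx_\theta(\xi)\in\Gamma$ lies in $\ker\pi_a\leq U_{\lambda_0}$. As $I_0\cap\fp=0$, it lies in $H\cap U_{\lambda_0}(R)\leq\E(L)$. So ${}^he_\theta\in\fy$ by Lemma~\ref{lem:three}(3). We conclude that
$$\row\colon\fy\cap\fn_a\longrightarrow W_a^*\quad\text{is surjective}.$$

Suppose first that $X=\SL_N$ and $\Phi\neq E_6$. Then $\fy\subseteq\fc$. An element of $\fc$ with image in $F_a$ kills $F_a^\perp$, which is larger than $F_a$. This contradicts surjectivity.

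In the remaining cases $\fy=\fg$. For every weight $\mu$ of $W_a$, the space $\fg_{\mu_a-\mu}\cap\fn_a$ then has dimension at least $\dim(W_a)_\mu$.
\begin{itemize}
\item For $E_6$ and $E_7$, the difference $\mu_a-\mu$ is a root for exactly $16$ and $27$ weights $\mu$ of $V$, respectively. But $W_a$ has at least $21$ and $32$ weights.
\item For $F_4$, the zero weight of $W_a$ has multiplicity $2$, while $\dim\fg_{\mu_a}=1$.
\item For $G_2$ we have $\theta=\mu_1+\mu_2$, so $e_\theta$ acts trivially on $W_1$ and $a=1$. Taking $\mu=0$ puts a short root vector in $\fn_1$. But it has rank $4$, and elements of $\fn_1$ have rank at most $2$.
\end{itemize}
Each case is contradictory, so $Y=X$.
\end{proof}

\subsection{Level reduction}\label{ss:reduction}

We need the theorem of Petrov and Stavrova~\cite[Theorem~1]{PS}, in the following form. Let $X$ be a simple group scheme over a commutative ring, containing a split torus of rank $2$. Then the group generated by the points of the unipotent radicals of two opposite proper parabolic subgroups does not depend on these subgroups. In particular, it is invariant under all automorphisms of $X$. For our groups $X$ it equals $\E(\fx)$, by Proposition~\ref{prop:level} applied to the overgroup $X(R)$.

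The next lemma is known for Chevalley groups, see~\cite{Tits} for part (1). We include a proof, since $C$ need not be split for $F_4$.

\begin{lemma}\label{lem:comm}
Let $D$ be a domain with fraction field $K$, let $I$ be an ideal and $J=I^2$. Let $Z$ be the normal closure in $\E(\fx_D)$ of all $\exp J\fx_\nu$, $\nu\neq0$.
\begin{enumerate}
\item $Z$ lies in the group generated by all $\exp I\fx_\nu$, $\nu\neq0$.
\item If $c\in\GL_N(D,J)$ normalizes $X_K$, then $[c,\E(\fx_D)]\leq Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If an element of $\E(\fx_D)\cap U_\lambda(D)$ is congruent to $e$ modulo an ideal $I'$, then its factors lie in the sets $\exp I'\fx_\nu$. This follows from Proposition~\ref{prop:level} and the uniqueness of factors, and we use it throughout.

(1) For a line $\ell$ in the weight space, define the following groups, where $\nu$ ranges over the nonzero weights:
$$\mathcal E_\ell=\langle\exp\fx_\nu\mid\nu\in\ell\rangle,\quad \Delta_\ell=\langle\exp I\fx_\nu\mid\nu\notin\ell\rangle,\quad Z_\ell=\langle\exp J\fx_\nu\mid\nu\in\ell\rangle^{\mathcal E_\ell}.$$
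For $\nu\in\ell$ and $\mu\notin\ell$, the factors of a commutator from $[\exp\fx_\nu,\exp I\fx_\mu]$ have weights $i\nu+j\mu$ with $j\geq1$. So $\mathcal E_\ell$ normalizes $\Delta_\ell$.

By \eqref{eq:split}, $J\fx_\nu$ is a sum of brackets $[z,w]$ with $z\in I\fx_{\nu'}$, $w\in I\fx_{\nu''}$ and $\nu',\nu''\notin\ell$. Besides $\exp[z,w]$, the only factor of $[\exp z,\exp w]$ with weight in $\ell$ lies in $\exp J\fx_{2\nu}$. Treating $2\nu$ before $\nu$, we get $\exp J\fx_\nu\subseteq\Delta_\ell$. Hence $Z_\ell\leq\Delta_\ell$.

It remains to see that the $Z_\ell$ generate a normal subgroup. Let $w\in\fx_\mu$. If $\mu\in\ell$, then $\exp w$ normalizes $Z_\ell$. Otherwise choose a cocharacter $\kappa$ vanishing on $\ell$ and positive on $\mu$. For $g\in Z_\ell$, the commutator $[\exp w,g]$ lies in $U_\kappa(D)$ and is congruent to $e$ modulo $J$. So it is a product of elements of the sets $\exp J\fx_\nu$.

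(2) Let $D'=\{(\xi,\eta)\in D\times D\mid\xi\equiv\eta\bmod J\}$. Since $X$ is flat and $D'\subseteq K\times K$, the matrix $(c,e)$ normalizes $X_{D'}$, and hence $\E(\fx_{D'})$. So for $g\in\E(\fx_D)$ the element $([c,g],e)=[(c,e),(g,g)]$ lies in $\E(\fx_{D'})$. Every generator $(g_1,g_2)$ of that group satisfies $g_1\in Zg_2$. Hence so does every element, and $[c,g]\in Z$.
\end{proof}

\begin{proposition}\label{prop:normal}
Every overgroup $H$ with level $L$ normalizes $\E(L)$.
\end{proposition}

\begin{proof}
An element of $H$ and a generator of $\E(L)$ are defined over a finitely generated $\Lambda$-subalgebra $R_0$. Passing to $H\cap\GL_N(R_0)$, we may assume that $R$ is Noetherian. By Noetherian induction, we may assume the proposition for all proper quotients of $R$.

Put $F=\E(L)$. For an ideal $J$, write a bar for reduction modulo $J$, and put $M=H\cap\GL_N(R,J)$. We shall find $J\neq0$ such that
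\begin{enumerate}
\item[(i)] $L(\bar H)_\nu=\bar L_\nu$ for all $\nu\neq0$;
\item[(ii)] $M$ normalizes $F$, and either $M$ is abelian or $[M,F^H]\leq F$.
\end{enumerate}
This is enough. By (i) and induction, $F^H\leq FM$. By (ii), the image of $F^H$ in $FM/F$ is abelian. Since $F^H$ is perfect, it equals $F$.

\textit{Case 1: $R$ is not reduced.} Choose $J\neq0$ with $J^2=0$. Then $M$ is abelian, and $M-e$ is an additive subgroup of $J\fa$. For long $\alpha$ and all $\xi\in R$, it is stable under
$$\Ad x_\alpha(\xi)-\Ad x_\alpha(-\xi)=2\xi\ad e_\alpha.$$
So it is stable under all $\xi\ad h_\alpha$, and by (P1) it is the sum of its weight components. The components of nonzero weight give elements of $F$. Those of weight zero give elements of $H$ that normalize each $\exp L_\nu$. This proves (ii).

For (i), let $h\in H\cap\exp(z)(e+J\fa)$ with $z\in\fa_\nu$, and suppose that $\nu$ is not even. Take a regular $\lambda$ with $\lambda(\nu)>0$. List all weights $\nu_j$ of $\fa$ in order of nondecreasing $\lambda$, and pass down the chain $Q_i=e+\bigoplus_{j\geq i}J\fa_{\nu_j}$. If $\nu_i\neq\nu$, apply Lemmas~\ref{lem:sep} and~\ref{lem:peel}. If $\nu_i=\nu$, use
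$$\exp(z)(e+w)\in\exp(z+w)Q_{i+1},\qquad w\in J\fa_\nu.$$
At the end we have $\exp z'\in H$, with $z'\equiv cz\bmod J$ and $c\in\Lambda^*$. So $\bar z\in\bar L_\nu$. If $\nu$ is even, then $\nu\pm\beta$ are not, and (i) follows from \eqref{eq:split} for $L(\bar H)$.

\textit{Case 2: $R$ is reduced.} Take $\fp$, $X$ and $I$ as in Proposition~\ref{prop:generic}, and put $J=I^2\neq0$. View the group $Z$ of Lemma~\ref{lem:comm} inside $\GL_N(R,J)$. Then $Z\leq F$. Let $\tilde F\leq\GL_N(R)$ be the preimage of $\E(\fx_D)$. Let $\tilde M\leq\GL_N(R,J)$ consist of the matrices normalizing $X_K$. The group $\tilde F$ contains $F$, normalizes $Z$, and is normalized by $H$. Also $M\leq\tilde M$ and $[\tilde M,\tilde F]\leq Z$. This gives (ii).

For (i), let $h\in H$ satisfy $h\equiv\exp z\bmod J$, with $z\in\fa_\nu$. Then $\exp z$ stabilizes $\fx$ over $D/J$. By Proposition~\ref{prop:level}(3), we may change $z$ modulo $J$ so that its image over $D$ lies in $\fx_\nu$. Now $\exp z\in\tilde F$ and $c=\exp(-z)h\in\tilde M$. For $t\in T(\Lambda)$ we obtain
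$$[t,h]=\exp(\nu(t)z)\,[t,c]\,\exp(-z)\in\exp\bigl((\nu(t)-1)z\bigr)Z.$$
Choosing $\nu(t)-1\in\Lambda^*$ gives $z\in L_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:standard}$]
Proposition~\ref{prop:normal} gives $(*)$ with $L=L(H)$. Now let $L$ be any level. We have seen that $\E(L)$ is perfect. The overgroup $\Stab(L)$ has level $L$, so it normalizes $\E(L)$.

Conversely, let $g$ normalize $\E(L)$, and put $L'={}^gL$. For $y\in{}^gL_\nu$, all $\exp\xi y$ lie in $\E(L)\leq\Stab(L)$. By (P2), $[L',L]\subseteq L$. Therefore $\E(L)$ acts trivially on $(L+L')/L$. But for $t\in T(\Lambda)$ the element ${}^gt\in\E(L)$ acts on ${}^gL_\nu$ by $\nu(t)$. Hence ${}^gL_\nu\subseteq L$ for all $\nu\neq0$, so $L'\subseteq L$. The same holds for $g^{-1}$, and thus $g\in\Stab(L)$.

Finally, if $L$ satisfies $(*)$, then $\E(L)\leq H\leq\Stab(L)$. So $L=L(H)$ by Proposition~\ref{prop:level}(3).
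\end{proof}

\subsection{Levels in terms of ideals}\label{ss:ideals}

\begin{proof}[Proof of Theorem~$\ref{thm:ideals}$]
The trace form is nondegenerate on $\fg$ over $\Lambda$. So we have decompositions of $\fg$-modules: $\fa=\fg\oplus\fm$ for $E_6$, and $\fa=\fg\oplus\fm\oplus\fs$, with $\fc=\fg\oplus\fm$, for $G_2$ and $E_7$.

By the tables of~\cite{Lueb}, modulo any prime $p\geq5$ each summand has exactly one nontrivial composition factor. For $\fm$ its dimension is $650$, $7$, $1463$ in types $E_6$, $G_2$, $E_7$, and in the last two types it is all of $\fm$. For $\fs$ its dimension is $27$ in type $G_2$ and $1539$ in type $E_7$, or one less if $p=7$. These factors are restricted, so they are absolutely irreducible for $\fg$. In each type they are pairwise non-isomorphic.

Let $\mathcal A$ be the associative $\Lambda$-algebra generated by $\ad\fg$. By (P1) it contains the projection $\epsilon$ onto the nonzero weight spaces. Modulo each $p$, the modules $\epsilon\fg$, $\epsilon\fm$, $\epsilon\fs$ are absolutely irreducible and pairwise non-isomorphic over $\epsilon\mathcal A\epsilon$. By the density theorem and Nakayama's lemma, $\epsilon\mathcal A\epsilon$ is the product of their full endomorphism rings over $\Lambda$. Consequently, for any level $L$, the module $\epsilon L$ is a sum of these modules multiplied by uniquely determined ideals of $R$. This is the form stated in the theorem.

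For $E_6$, every ideal occurs, because $\fg+A\fa$ is a Lie algebra. For $G_2$ and $E_7$, if $A^2\subseteq B$, then $\fg+B\fc+A\fs$ is a Lie algebra, since $[\fc,\fs]\subseteq\fs$ and $[\fs,\fs]\subseteq\fc$. In both cases the nonzero weight spaces generate the required level.

Conversely, let $\fs'$ be the $\fg$-module over $\Lambda$ generated by $\epsilon\fs$. Modulo any $p$ we have $[\fs',\fs']\not\subseteq\fg$. Otherwise $\fg+\fs'$ would be a level missing from Lemma~\ref{lem:three}(2). Hence $\fg+[\fs',\fs']=\fc$ over $\Lambda$. A level with ideals $(A,B)$ contains $A\fs'$, so it contains $A^2\fc$, and $A^2\subseteq B$.
\end{proof}

\end{document}
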